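\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}
\newcommand{\Al}{\mathcal{A}}
\newcommand{\Nn}{\mathcal{N}}
\newcommand{\I}{\mathrm{I}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\vp}{\varphi}
\newcommand{\up}{\uparrow}
\newcommand{\dn}{\downarrow}
\newcommand{\step}[2]{\medskip\noindent(#1) \underline{#2}\par\nopagebreak}

\title{The Joint Extension Problem for Disjoint\\ Fermion Subsystems is QMA-Complete}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The existence of a joint extension is studied for arbitrary states of many disjoint subsystems of a Fermion system. For a spin system an extension always exists.

For Fermion subsystems of two modes each, the problem is shown to be QMA-complete under Turing reductions, and so as hard as the general quantum marginal problem with overlapping marginals. Without any complexity assumption, it admits no semidefinite criterion of polynomial size. Two modes are the exact threshold: for $n$ subsystems of one mode, a single matrix inequality of order $2n+1$ is necessary and sufficient.

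For any number of subsystems of any sizes, an explicit necessary condition is given which becomes sufficient when the odd parts of the states are multiplied by $1/\sqrt2$. This factor is optimal.

The method also shows that the ground energy problem and the marginal problem are QMA-complete on a star whose centre is one Fermion mode or one qubit.
\end{abstract}

\section{Introduction and Results}

Following Moriya's work on entanglement of Fermions \cite{Mo}, Araki and Moriya \cite{AM} asked when states of disjoint subsystems of a Fermion system are restrictions of a single state. For any number of subsystems they proved that a product extension exists exactly when at most one state is not even. They also proved that for pure states this condition governs all joint extensions. Their criteria for non-pure states concern two subsystems, under an assumption on one of the two states.

This article treats arbitrary states of many subsystems. The main result is that the problem, although the subsystems do not overlap, is complete for QMA, the quantum analogue of NP. We also solve it exactly in the one case of smaller subsystems, and up to an optimal constant in general.

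Let $\Al$ be the CAR algebra generated by $a_j$, $j\in\mathbb N$, with $\{a_j^*,a_l\}=\delta_{jl}$ and $\{a_j,a_l\}=0$. Each index is called a mode, and $\Al(\I)$ is the $C^*$-subalgebra generated by the modes in $\I$. The automorphism $\Theta(a_j)=-a_j$ splits $\Al(\I)$ into even and odd parts $\Al(\I)_\pm$. A state $\vp$ is even if $\vp\Theta=\vp$. A joint extension of states $\vp_i$ of $\Al(\I_i)$ is a state of $\Al(\cup_i\I_i)$ which restricts to each $\vp_i$.

The Majorana operators are
\[
\gamma_{2j-1}=a_j+a_j^*,\qquad \gamma_{2j}=i(a_j-a_j^*).
\]
A \emph{monomial} is a non-empty ordered product of distinct $\gamma$'s, multiplied by $1$ or $i$ so as to be self-adjoint. For a list $W_1,\dots,W_N$ of distinct monomials put
\[
K=\{(\vp(W_1),\dots,\vp(W_N)):\ \vp\text{ a state}\}\subset\R^N .
\]
Write $e(H)$ for the lowest eigenvalue of $H$. We consider two promise problems, in which the integer $1/\varepsilon$ is given in unary.

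\medskip
\noindent\emph{Extension problem.} Given $x\in\mathbb Q^N$, decide whether $x\in K$ or $\mathrm{dist}(x,K)\ge\varepsilon$.

\smallskip
\noindent\emph{Energy problem.} Given $H=\sum_r h_rW_r$ with rational $|h_r|\le1$ and a rational $E$, decide whether $e(H)\le E$ or $e(H)\ge E+\varepsilon$.

\medskip
For $n$ disjoint sets $\I_1,\dots,\I_n$ of $k$ modes each, the list consists of all monomials lying in one of the $\Al(\I_i)$, and we write $K=K_{n,k}$. A family of states $\vp_i$ is described by a vector $x$, and it has a joint extension if and only if $x\in K_{n,k}$. Vectors which do not describe states are recognized in polynomial time, so one may equally require the input to be a family of states. The energy problem concerns sums $H=\sum_iH_i$ with $H_i\in\Al(\I_i)$.

A \emph{semidefinite description of size $r$} of a convex set represents it as an affine image of an affine section of the cone of positive semidefinite $r\times r$ matrices.

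\begin{thm}\label{thm:two}
Fix $k\ge2$ and consider $n$ disjoint subsystems of $k$ modes each.\\
{\rm(1)} The energy problem is QMA-complete under polynomial-time many-one reductions.\\
{\rm(2)} The extension problem is in QMA, and it is QMA-hard under polynomial-time Turing reductions.\\
{\rm(3)} There is $c>0$ such that, for large $n$, every semidefinite description of $K_{n,k}$ has size at least $2^{n^c}$.
\end{thm}

\begin{rem}
The closest earlier results are the QMA-completeness of the consistency problem for overlapping marginals, due to Liu \cite{Liu1}, and of $N$-representability, due to Liu, Christandl and Verstraete \cite{LCV}. Both use Turing reductions, and both prescribe marginals on overlapping sets of sites or modes. Broadbent and Grilo \cite{BrG} later obtained a many-one reduction for the first problem; we do not obtain one in (2). For disjoint spin subsystems both of our problems are trivial. For Fermions, what was known about many disjoint subsystems is, to our knowledge, the result of \cite{AM} recalled above; see also \cite{Sz}.
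\end{rem}

Thus no criterion for joint extension can be evaluated in polynomial time, classical or quantum, unless $\mathrm{QMA}=\mathrm{BQP}$. The next theorem shows that $k\ge2$ is the exact threshold.

\begin{thm}\label{thm:one}
States $\vp_j$ of $\Al(\{j\})$, $j=1,\dots,n$, have a joint extension if and only if there is a real antisymmetric matrix $M=(M_{ab})_{0\le a,b\le 2n}$ with $\|M\|\le1$ and
\[
M_{0,2j-1}=\vp_j(\gamma_{2j-1}),\quad M_{0,2j}=\vp_j(\gamma_{2j}),\quad
M_{2j-1,2j}=\vp_j(i\gamma_{2j-1}\gamma_{2j})
\]
for all $j$. In particular, both problems are solvable in polynomial time for $k=1$.
\end{thm}

For larger subsystems there is still an explicit approximate criterion. As in \cite{AM}, let $p(\vp)=P(\vp,\vp\Theta)^{1/2}$. Here $P(\vp,\psi)$ is Uhlmann's transition probability \cite{Uh}, the supremum of $|(\Phi,\Psi)|^2$ over vectors representing $\vp$ and $\psi$ in a common representation. For $0\le\theta\le1$ define the state
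\[
\vp^{(\theta)}(A_++A_-)=\vp(A_+)+\theta\,\vp(A_-),\qquad A_\pm\in\Al(\I)_\pm .
\]

\begin{thm}\label{thm:gen}
Let $\vp_i$ be states of $\Al(\I_i)$, for a finite or infinite family of disjoint sets $\I_i$ of arbitrary sizes. Put $\sigma=\sum_i(1-p(\vp_i))$.\\
{\rm(1)} If the $\vp_i$ have a joint extension, then $\sigma\le1$.\\
{\rm(2)} If $\sigma\le1$, then the states $\vp_i^{(\theta)}$ have a joint extension for every $\theta\le\sqrt{1-\sigma/2}$, and in particular for $\theta=1/\sqrt2$.\\
{\rm(3)} The bound in {\rm(1)} is attained. For no $\sigma\in(0,1]$ can the bound on $\theta$ in {\rm(2)} be increased.
\end{thm}

The hard instances of Theorem \ref{thm:two} involve non-even states, as they must. The last theorem gives versions for even states and for spin systems, where the subsystems share a minimal common part.

\begin{thm}\label{thm:star}
Statements {\rm(1)} and {\rm(2)} of Theorem \ref{thm:two} also hold in the following two settings.\\
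{\rm(1)} $\I_0,\I_1,\dots,\I_n$ are disjoint, $\I_0$ has one mode, the other sets have two, and the list consists of the even monomials lying in one of the $\Al(\I_0\cup\I_i)$.\\
{\rm(2)} The system consists of a central qubit and $n$ disjoint blocks of $14$ qubits, and the list consists of the non-identity Pauli strings supported on the centre and one block.
\end{thm}

\begin{rem}
The hard Hamiltonians in (1) are quartic, and their two-mode sites are coupled only through a single Majorana operator. This contrasts with impurity models whose Hamiltonian is quadratic apart from an interaction on a fixed number of modes. For those, the quasi-polynomial algorithm of Bravyi and Gosset \cite{BG} has recently been improved to polynomial time \cite{IBM,JJPRZ}. For a star of qubits, Bansal, Bravyi and Terhal \cite{BBT} gave a classical approximation algorithm; (2) concerns larger blocks and inverse polynomial additive error. We have not tried to reduce the number 14. The extension problem in (2) is the state form of the compatibility problem for channels with a qubit input \cite{HKMU}.
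\end{rem}

The following example shows how disjoint subsystems can constrain one another.

\medskip\noindent\underline{\it Example}\par\nopagebreak
Let the $i$-th subsystem have two annihilation operators $c_i,d_i$, and put $\nu_i=c_i^*c_i$. For positive numbers $q_i$ and $\lambda$ set
\[
A=\sum_i\sqrt{q_i}\,\nu_i(d_i+d_i^*).
\]
The summands anticommute, so $A^2=\sum_iq_i\nu_i$. The positive operator
\begin{equation}\label{eq:ex}
(\lambda-A)^2=\lambda^2-2\lambda A+\sum_iq_i\nu_i
\end{equation}
is therefore a sum of terms from single subsystems, and its expectation is determined by the $\vp_i$. If this expectation is $0$, every joint extension is supported where $\sum_iq_i\nu_i=\lambda^2$.

\medskip
So the marginals can impose one global conservation law, with ``charges'' $q_i$. The proof of Theorem \ref{thm:two} (1) chooses charges of polynomial size for which this law lets only prescribed triples of subsystems interact. One constraint then carries an arbitrary interaction graph. The analysis uses perturbative gadgets, introduced by Kempe, Kitaev and Regev \cite{KKR}, with mediators as in \cite{OT}.

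\section{The Fermion Algebra}

Odd elements of disjoint subsystems anticommute, and even elements of one commute with all elements of the other. Hence, for odd self-adjoint $B_i\in\Al(\I_i)$,
\begin{equation}\label{eq:square}
\Bigl(1-\sum_iB_i\Bigr)^2=1+\sum_i\bigl((1-B_i)^2-1\bigr).
\end{equation}
This is the identity behind uncertainty relations for anticommuting observables; see \cite{WW}.

We call $f$ a \emph{lowering operator} if $f^2=0$ and $f^*f+ff^*=1$. Two modes can be regarded as one mode and one qubit.

\begin{lem}\label{lem:split}
If $|\I|=2$, then $\Al(\I)$ contains an odd lowering operator $d$ and an even lowering operator $b$ which commutes with $d$ and $d^*$.
\end{lem}

\begin{proof}
Let $a,a'$ be the two generators. Put $v=a'+a'^*$, $v'=i(a'-a'^*)$ and $\Gamma=(1-2a^*a)(1-2a'^*a')$. Define $b=av'$ and $d=v(1-\Gamma)/2$. Then $b^2=0$, $b^*b=a^*a$ and $bb^*=aa^*$. As $\Gamma$ anticommutes with $v$, we have $d^2=0$, $d^*d=(1-\Gamma)/2$ and $dd^*=(1+\Gamma)/2$. Finally, $b$ commutes with both $v$ and $\Gamma$.
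\end{proof}

The next lemma is Liu's argument \cite{Liu1,Liu2}, stated for our lists.

\begin{lem}\label{lem:liu}
For each of the lists in Theorems \ref{thm:two} and \ref{thm:star}, both problems are in QMA. The energy problem with $1/\varepsilon$ polynomially bounded in $N$ reduces to the extension problem by a polynomial-time Turing reduction.
\end{lem}

\begin{proof}
By the Jordan--Wigner transformation each $W_r$ is a Pauli string up to sign. Let the witness consist of $T$ copies of the system. On copy $\tau$ the verifier measures $W_r$ for a uniformly random $r$. It records the vector $X_\tau\in\R^N$ whose $r$-th entry is $N$ times the outcome and whose other entries are $0$.

For any witness, the expectation of $X_\tau$ conditioned on the earlier steps is a point of $K$. The average of these points lies in $K$, and its mean square distance from the average $\bar X$ of the $X_\tau$ is at most $N^2/T$. If the copies are independent and in the state $\vp$, that point is $(\vp(W_r))_r$. So for polynomial $T$ the verifier can decide either problem from $\bar X$.

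For the reduction we use \cite[Theorem 2.3]{Liu2}. Suppose a closed convex set in $\R^N$ contains a ball of inverse polynomial radius about $0$ and lies in a ball of polynomial radius. Then the minimum of a linear function over it can be compared with a threshold, to any inverse polynomial accuracy, in polynomial time. All that is needed is an oracle which decides membership for points farther than a suitable inverse polynomial from the boundary.

Here $e(H)=\min_{x\in K}\sum_rh_rx_r$, and the extension problem supplies the oracle. The set $K$ lies in the ball of radius $N^{1/2}$. It contains the ball of radius $N^{-1/2}$, because the $W_r$ are traceless unitaries, orthonormal for the tracial state, and $1+\sum_rx_rW_r\ge0$ when $\sum_r|x_r|\le1$.
\end{proof}

\section{Perturbation of the Lowest Eigenvalue}

All operators in this section are matrices. For a projection $\Pi\ne0$, let $e_\Pi(X)$ be the lowest eigenvalue of $\Pi X\Pi$ on the range of $\Pi$. Each lemma involves a bound $\Lambda\ge1$ and a parameter $t$, which is assumed to exceed a fixed polynomial in $\Lambda$. The constants in $O(\cdot)$ are fixed polynomials in $\Lambda$, and $\approx$ means equality up to $O(1/t)$.

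The first lemma is the ground energy form of the reductions of Bravyi and Hastings \cite{BH}. We include a short proof.

\begin{lem}\label{lem:pert}
Let $H_0\ge0$ have kernel projection $\Pi\neq0$, and assume $H_0\ge1-\Pi$. Let $G$ be the inverse of $H_0$ on the range of $1-\Pi$, extended by $0$. Let $V,D,D'$ be self-adjoint, of norm at most $\Lambda$. Then\\
{\rm(1)} $e(tH_0+D)\approx e_\Pi(D)$.\\
If moreover $\Pi V\Pi=0$ and $D,D'$ commute with $\Pi$, then\\
{\rm(2)} $e(t^2H_0+tV+D)\approx e_\Pi(D-VGV)$,\\
{\rm(3)} $e(t^3H_0+t^2V+tD'+D)\approx e_\Pi(D+VGVGV)$, provided $\Pi D'\Pi=\Pi VGV\Pi$.
\end{lem}

\begin{proof}
In case $(j)$ write the operator on the left as $t^jH_0+Y$, so that $Y=O(t^{j-1})$. Call the operator on the right $X$. Let $|E|\le3\Lambda^3$. The compression of $t^jH_0+Y-E$ to the range of $1-\Pi$ is positive definite, and the Neumann series gives its inverse as
\[
T=t^{-j}G-t^{-2j}G(Y-E)G+O(t^{-j-2}).
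\]
Hence $t^jH_0+Y\ge E$ if and only if the Schur complement $\Pi(Y-E-YTY)\Pi$ is positive semidefinite.

For $j=1$ we have $YTY=O(1/t)$. For $j=2,3$ we have $(1-\Pi)Y\Pi=t^{j-1}V\Pi$. So, up to $O(1/t)$, the operator $\Pi YTY\Pi$ equals $\Pi VGV\Pi$ for $j=2$ and $\Pi(tVGV-VGVGV)\Pi$ for $j=3$. In every case the Schur complement is $\Pi(X-E)\Pi+O(1/t)$. Since $\|X\|\le2\Lambda^3$, we may take $E$ just below and just above $e_\Pi(X)$.
\end{proof}

The second lemma produces the square of an operator $R$ from terms which are linear in $R$ and in an auxiliary operator $C$.

\begin{lem}\label{lem:sq}
Let $\Nn\ge0$ have kernel projection $\Pi\ne0$, with $\Nn\ge(1-\Pi)/2$. Let $R\ge0$ commute with $\Nn$ and $C$, and assume
\[
[\Nn,C^*]=C^*,\qquad C^2=0,\qquad CC^*\Pi=R\Pi .
\]
Put $L_t=t^4\Nn+t^3(C+C^*)+t^2R$. If $Y=Y^*$, $\kappa\ge1$, and $\kappa,\|R\|,\|C\|,\|Y\|\le\Lambda$, then
\[
e(\kappa L_t+Y)\approx e_\Pi(\kappa R^2+Y).
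\]
\end{lem}

\begin{proof}
Since $C$ lowers $\Nn$ by one, $C\Pi=0$. Take an orthonormal basis of the range of $\Pi$ consisting of eigenvectors of $R$. Let $\xi$ be one of them, with $R\xi=r\xi$. Then $\|C^*\xi\|^2=r$. If $r=0$, then $L_t\xi=0$. Otherwise $\xi$ and $r^{-1/2}C^*\xi$ are an orthonormal basis of an invariant plane, on which
\[
L_t=t^2r+\begin{pmatrix}0&t^3\sqrt r\\ t^3\sqrt r&t^4\end{pmatrix}.
\]
The lower eigenvalue is
\[
\mu(r)=t^2r+\frac{t^4}{2}-t^4\sqrt{\frac14+\frac r{t^2}}=r^2+O(t^{-2}),
\]
with eigenvector $\xi+O(1/t)$. The other eigenvalue is larger by at least $t^4$.

These lines and planes are mutually orthogonal. The complement of their sum is invariant under $L_t$ and $R$, and it lies in the range of $1-\Pi$. There $L_t\ge t^4/2-2t^3\|C\|$.

Consequently $H_0=\kappa t^{-1}(L_t-\mu(R))$ satisfies the hypothesis of Lemma \ref{lem:pert}, with a kernel projection $\Pi_t=\Pi+O(1/t)$. Part (1) of that lemma gives
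\[
e(\kappa L_t+Y)\approx e_{\Pi_t}(\kappa\mu(R)+Y)\approx e_\Pi(\kappa R^2+Y).\qedhere
\]
\end{proof}

\section{Subsystems of Two Modes}

It is enough to prove the hardness statements and the lower bound for $k=2$, since additional modes can be ignored.

\subsection{Theorem \ref{thm:two} (1)}

Membership in QMA is in Lemma \ref{lem:liu}. For hardness we start from the antiferromagnetic XY model on $\ell$ spins,
\begin{equation}\label{eq:xy}
H_{XY}=\sum_{u<v}J_{uv}\,(S_u^+S_v^-+S_u^-S_v^+),\qquad 0\le J_{uv}=J_{vu}\le1 .
\end{equation}
Piddock and Montanaro \cite[Theorems 2 and 4]{PM} proved that estimating $e(H_{XY})$ to inverse polynomial accuracy is QMA-complete, even if the non-zero $J_{uv}$ lie on edges of the triangular lattice.

Given $\varepsilon\ge1/\mathrm{poly}(\ell)$, we construct $H_1,H_2,H_3$ in turn, each changing the lowest eigenvalue by at most $\varepsilon$. The last one will be a sum of terms from disjoint subsystems of two modes.

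\step{a}{Sites and charges}
Choose positive integers $w_1,\dots,w_\ell$ such that $\sum_uk_uw_u\ne0$ for all integers $k_u$ with $0<\sum_u|k_u|\le6$. They can be chosen one after another, since at most $6(2\ell+1)^5$ values are excluded at each step. So they have polynomial size and are found in polynomial time. Put $\delta=7\max_uw_u$.

For each $u$ take two \emph{fermionic sites} $u{\up}$ and $u{\dn}$, whose lowering operators $c_{u\up},c_{u\dn}$ satisfy the CAR. For each unordered pair $\{u,v\}$ and each ordered pair $(u,v)$, with $u\ne v$, take a \emph{mediator} $m$. This is a qubit, whose lowering operator $b_m$ commutes with the operators of all other sites. We write $f_s$ for the lowering operator of a site $s$ of either kind, and $\nu_s=f_s^*f_s$. The charges of the sites are
\begin{gather*}
\omega_{u\dn}=w_u,\qquad \omega_{u\up}=\delta+w_u,\\
\omega_{\{u,v\}}=\delta+w_u+w_v,\qquad \omega_{(u,v)}=\delta+w_u-w_v .
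\end{gather*}

\begin{lem}\label{lem:res}
The charges are positive and distinct. Up to order and overall sign, the only relations $\pm\omega_s\pm\omega_{s'}\pm\omega_{s''}=0$, with repetitions allowed, are
\[
\omega_{\{u,v\}}=\omega_{u\up}+\omega_{v\dn},\qquad \omega_{(u,v)}=\omega_{u\up}-\omega_{v\dn}\qquad(u\ne v).
\]
\end{lem}

\begin{proof}
Positivity is clear. A signed sum of at most three charges has the form $k_0\delta+\sum_uk_uw_u$ with $\sum_u|k_u|\le6$. It vanishes only if $k_0$ and all $k_u$ vanish. In particular the charges are distinct.

In a relation of length three, the parity of $\sum_uk_u$ shows that the number of fermionic sites is even. Three mediators would give an odd $k_0$. So there are two fermionic sites and one mediator $m$. Now $k_0=0$ forces exactly one of the fermionic sites to be of type $\up$, with sign opposite to that of $m$. Thus $\omega_m=\omega_{u\up}\pm\omega_{v\dn}$ as linear forms in $\delta,w_1,\dots,w_\ell$, which determines $m$.
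\end{proof}

\step{b}{A Hamiltonian which conserves the charge}
For $u\ne v$ put
\[
y_{uv}=\Bigl(\frac{J_{uv}}{\delta^2-(w_u-w_v)^2}\Bigr)^{1/2},\qquad \lambda_{uv}=y_{uv}(\delta+w_u-w_v).
\]
Then $y_{uv}=y_{vu}$ and $\lambda_{uv}\lambda_{vu}=J_{uv}$. Define
\[
B_{\{u,v\}}=\lambda_{uv}\,c_{u\up}c_{v\dn}+\lambda_{vu}\,c_{v\up}c_{u\dn},\qquad
B_{(u,v)}=\lambda_{uv}\,c_{u\up}c_{v\dn}^* .
\]
With $S_u^+=c_{u\up}^*c_{u\dn}$ and $S_u^-=c_{u\dn}^*c_{u\up}$, the CAR give
\begin{align*}
B_{\{u,v\}}^*B_{\{u,v\}}&=\lambda_{uv}^2\nu_{u\up}\nu_{v\dn}+\lambda_{vu}^2\nu_{v\up}\nu_{u\dn}-J_{uv}(S_u^+S_v^-+S_u^-S_v^+),\\
B_{(u,v)}^*B_{(u,v)}&=\lambda_{uv}^2\nu_{u\up}(1-\nu_{v\dn}).
\end{align*}
Put $D_1=\sum_{u\ne v}\lambda_{uv}^2\nu_{u\up}$. Then $H_F=D_1-\sum_mB_m^*B_m$ is the expression \eqref{eq:xy} in these operators $S_u^\pm$.

We claim that $e(H_F)=e(H_{XY})$. The operator $H_F$ conserves each $\nu_{u\up}+\nu_{u\dn}$. The $S_u^\pm$ act as spin operators where this number is $1$, and vanish where it is $0$ or $2$. So in each sector $H_F$ is the XY model with some set of spins deleted, possibly none. Deleting spins cannot lower the ground energy, because any state of the remaining spins, tensored with the tracial state of the deleted ones, has the same energy in the full model. This proves the claim.

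Now set
\[
H_1=t_1^2\sum_m\nu_m+t_1\sum_m(b_m^*B_m+B_m^*b_m)+D_1 .
\]
Lemma \ref{lem:pert} (2), with $H_0=\sum_m\nu_m$, gives $|e(H_1)-e(H_{XY})|\le\varepsilon$ for a polynomially large $t_1$. By the two relations in Lemma \ref{lem:res}, $H_1$ commutes with $\sum_s\omega_s\nu_s$.

\step{c}{Replacing all interactions by one square}
Call the sites introduced so far \emph{active}, and let $\omega_*$ be the sum of their charges. Add $\omega_*$ \emph{idle} qubit sites of charge $1$. Put
\[
R=\sum_{\text{all }s}\omega_s\nu_s,\qquad Q=R-\omega_*,\qquad H_0=Q(2Q+1).
\]
As $Q$ has integer spectrum, $H_0$ satisfies the hypothesis of Lemma \ref{lem:pert}, and $\Pi$ projects onto $Q=0$. We have $G=g(Q)$, where $g(0)=0$ and
\[
g(\omega)=\frac1{\omega(2\omega+1)}\qquad(\omega\ne0).
\]
The operator $H_1$ has a ground state of definite active charge, and the idle sites can bring the total charge to $\omega_*$. Therefore
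\begin{equation}\label{eq:idle}
e_\Pi(H_1)=e(H_1).
\end{equation}

Let $V=\sum_{s\text{ active}}x_s(f_s+f_s^*)$, with real $x_s$ to be chosen. Say that $f_s^*$ carries charge $\omega_s$ and $f_s$ carries charge $-\omega_s$. A product of these operators survives compression by $\Pi$ only if its total charge is $0$. Since the active charges are positive and distinct, $\Pi V\Pi=0$ and $\Pi VGV\Pi=D'\Pi$, where
\[
D'=\sum_{s\text{ active}}x_s^2\bigl(g(-\omega_s)\nu_s+g(\omega_s)(1-\nu_s)\bigr).
\]

We next compute $\Pi VGVGV\Pi$. A product of three factors with total charge $0$ appears with the weight $g(-\alpha_{\rm left})\,g(\alpha_{\rm right})$, where $\alpha_{\rm left}$ and $\alpha_{\rm right}$ are the charges carried by its outer factors. By Lemma \ref{lem:res} the factors are, up to order and taking adjoints,
\[
f=c_{u\up},\qquad f'=c_{v\dn}\ \text{ or }\ c_{v\dn}^*,\qquad b_m^*,
\]
with $m=\{u,v\}$ or $m=(u,v)$ respectively. Let their charges be $\alpha$, $\beta$ and $\eta=-\alpha-\beta$. The operators $f,f'$ anticommute and $b_m^*$ commutes with both. So the six orderings add up to $\Phi(\alpha,\beta)ff'b_m^*$, where
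\begin{align*}
\Phi(\alpha,\beta)={}&g(\eta)\bigl[g(-\alpha)-g(-\beta)\bigr]+g(-\eta)\bigl[g(\beta)-g(\alpha)\bigr]\\
&+\bigl[g(-\alpha)g(\beta)-g(\alpha)g(-\beta)\bigr].
\end{align*}
The first two terms equal $-(\beta-\alpha)g(-\alpha)g(-\beta)/\eta$ and $(\beta-\alpha)g(\alpha)g(\beta)/\eta$. Put $F(\omega)=\omega(4\omega^2-1)$, so that $g(\pm\omega)=(2\omega\mp1)/F(\omega)$. The sum of the first two terms is then $4(\beta-\alpha)/(F(\alpha)F(\beta))$, and the third term has the same value. Hence
\begin{equation}\label{eq:Phi}
\Phi(\alpha,\beta)=\frac{8(\beta-\alpha)}{F(\alpha)F(\beta)} .
\end{equation}

Choose $x_s=F(\omega_s)$ at the fermionic sites. As $F$ is an odd function, \eqref{eq:Phi} shows that
\begin{align*}
c_{u\up}c_{v\dn}\,b^*_{\{u,v\}}&\quad\text{has coefficient}\quad 8x_{\{u,v\}}(\delta+w_u-w_v),\\
c_{u\up}c_{v\dn}^*\,b^*_{(u,v)}&\quad\text{has coefficient}\quad -8x_{(u,v)}(\delta+w_u+w_v).
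\end{align*}
With the choice
\[
x_{\{u,v\}}=\frac{t_1y_{uv}}8,\qquad x_{(u,v)}=-\frac{t_1\lambda_{uv}}{8(\delta+w_u+w_v)},
\]
both coefficients equal $t_1\lambda_{uv}$. Since $\Pi VGVGV\Pi$ is self-adjoint, we obtain
\[
\Pi VGVGV\Pi=t_1\sum_m(b_m^*B_m+B_m^*b_m)\,\Pi .
\]

Put $D=t_1^2\sum_m\nu_m+D_1$ and
\[
H_2=t_2^3H_0+t_2^2V+t_2D'+D .
\]
Lemma \ref{lem:pert} (3) and \eqref{eq:idle} give $|e(H_2)-e(H_1)|\le\varepsilon$ for a polynomially large $t_2$. Expanding $H_0$, we have
\begin{equation}\label{eq:H2}
H_2=\kappa R^2+Y,\qquad Y=\sum_sY_s,\qquad \kappa=2t_2^3,
\end{equation}
where $Y_s$ is a real linear combination of $1$, $\nu_s$ and $f_s+f_s^*$.

\step{d}{Removing the square}
Give each site $s$, active or idle, its own set $\I_s$ of two modes. For a fermionic site let $f_s$ and $d_s$ be the two annihilation operators of $\I_s$. For a qubit site let $f_s$ and $d_s$ be the operators $b$ and $d$ of Lemma \ref{lem:split}. The $f_s$ then have the relations required in (a). The $d_s$ satisfy the CAR and commute with all $\nu_{s'}$. Put
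\[
\Nn=\sum_sd_s^*d_s,\qquad C=\sum_s\sqrt{\omega_s}\,\nu_sd_s .
\]
Then $[\Nn,C^*]=C^*$, $C^2=0$ and $CC^*+C^*C=R$. Also $C$ vanishes on the kernel of $\Nn$. So Lemma \ref{lem:sq} applies.

The kernel of $\Nn$ is invariant under all $f_s$ and $f_s^*$. It thus carries a representation of the full matrix algebra which they generate, and on it $\kappa R^2+Y$ has lowest eigenvalue $e(H_2)$. Hence, for a polynomially large $t_3$, the operator
\[
H_3=\sum_s\Bigl[\kappa t_3^4\,d_s^*d_s+\kappa t_3^3\sqrt{\omega_s}\,\nu_s(d_s+d_s^*)+\kappa t_3^2\,\omega_s\nu_s+Y_s\Bigr]
\]
satisfies $|e(H_3)-e(H_2)|\le\varepsilon$. Its $s$-th term lies in $\Al(\I_s)$.

The number of sites and all coefficients are bounded by a polynomial in $\ell$. Expand $H_3$ in monomials and round the coefficients to rationals, with total error at most $\varepsilon$. The lowest eigenvalue is then within $4\varepsilon$ of $e(H_{XY})$. Removing the constant term and rescaling gives an instance of the energy problem with inverse polynomial accuracy. \hfill$\square$

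\subsection{Theorem \ref{thm:two} (2)}

This follows from part (1), whose hard instances have inverse polynomial accuracy, and Lemma \ref{lem:liu}. \hfill$\square$

\subsection{Theorem \ref{thm:two} (3)}

Use the notation of the Example. The vanishing of the expectation of \eqref{eq:ex} defines an affine section of $K_{n,2}$. Its image under the map $x\mapsto(\vp(\nu_i))_i$ is
\begin{equation}\label{eq:knap}
\mathrm{conv}\Bigl\{z\in\{0,1\}^n:\ \sum_iq_iz_i=\lambda^2\Bigr\}.
\end{equation}
One inclusion was shown in the Example. For the other, fix such a $z$. On the joint eigenspace $\nu_i=z_i$ the operator $A$ is traceless and has square $\lambda^2$, so it has an eigenvector with eigenvalue $\lambda$.

Let $m=\lfloor\sqrt n\rfloor\ge2$ and use only $m^2$ of the subsystems. Take binary variables $z_i$ ($i\le m$) and $z'_{ij},z''_{ij}$ ($i<j\le m$), subject to
\[
z_i+z_j+2z'_{ij}+z''_{ij}=3 .
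\]
For each $(z_i)$ these equations have exactly one solution, and it has $1-z'_{ij}=z_iz_j$. The left sides lie between $0$ and $5$. Multiplying the equations by distinct powers of $6$ and adding them therefore gives one equivalent equation, of the form in \eqref{eq:knap}.

So the correlation polytope $\mathrm{conv}\{(z_iz_j)_{i,j}:z\in\{0,1\}^m\}$ is an affine image of an affine section of $K_{n,2}$. These operations do not increase the size of a semidefinite description. Lee, Raghavendra and Steurer \cite{LRS} proved that every semidefinite description of this polytope has size at least $2^{m^{c'}}$, for a constant $c'>0$ and large $m$. \hfill$\square$

\section{Subsystems of One Mode--Theorem \ref{thm:one}}

The proof adapts the standard description of covariance matrices of CAR states \cite{Ar}.

Let $\vp$ be a joint extension. Define a real antisymmetric matrix by $M_{0a}=\vp(\gamma_a)$ and $M_{ab}=\vp(i\gamma_a\gamma_b)$ for distinct $a,b\ge1$. With $X_0=i1$ and $X_a=\gamma_a$, the Gram matrix $(\vp(X_a^*X_b))$ equals $1-iM$. It is positive semidefinite, and the spectrum of $iM$ is symmetric. Hence $\|M\|\le1$.

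Conversely, let $M$ be given. Add a zero row and column, and take Majorana operators $\Gamma_0,\dots,\Gamma_{2n+1}$. A real orthogonal transformation brings $M$ to a direct sum of antisymmetric $2\times2$ blocks with entries in $[-1,1]$. A product of even states of the corresponding modes is then a state $\psi$ with $\psi(i\Gamma_a\Gamma_b)=M_{ab}$ for $a\ne b$.

The assignment $\gamma_a\mapsto i\Gamma_0\Gamma_a$ preserves the CAR and sends $\gamma_a\gamma_b$ to $\Gamma_a\Gamma_b$. Pulling $\psi$ back along it gives a joint extension.

Thus $K_{n,1}$ is a coordinate projection of the unit ball of antisymmetric matrices. Both problems are semidefinite programs of polynomial size over this ball. \hfill$\square$

\section{General States}

\subsection{Theorem \ref{thm:gen} (1)}

We first show that every state $\vp$ of $\Al(\I)$ satisfies
\begin{equation}\label{eq:pinf}
p(\vp)\ge\inf\bigl\{\vp\bigl((1-B)^2\bigr):\ B=B^*\in\Al(\I)_-\bigr\}.
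\end{equation}
Alberti \cite{Al} proved that $P(\vp,\psi)=\inf\vp(A)\psi(A^{-1})$, the infimum being over positive invertible $A$. Rescaling $A$, we get
\[
p(\vp)=\inf_A\tfrac12\vp(A+A'),\qquad A'=\Theta(A)^{-1}.
\]
Let $Z$ be the geometric mean of $A$ and $A'$. This mean is symmetric, commutes with inversion, and is dominated by the arithmetic mean \cite{KA}. Hence $\Theta(Z)=Z^{-1}$ and $Z\le(A+A')/2$. In particular $\log Z$ is odd.

The continuous odd function $h(s)=-\mathrm{sgn}(s)(1-e^{-|s|/2})$ satisfies $(1-h(s))^2\le e^s$. Indeed there is equality for $s\le0$, and for $s>0$ the inequality reads $2-e^{-s/2}\le e^{s/2}$. So $B=h(\log Z)$ is odd and $(1-B)^2\le Z$, which proves \eqref{eq:pinf}.

Now apply a joint extension to \eqref{eq:square}, for finitely many indices. This gives $\sum_i\bigl[1-\vp_i((1-B_i)^2)\bigr]\le1$. Taking the supremum over the $B_i$ and using \eqref{eq:pinf}, we obtain $\sigma\le1$. \hfill$\square$

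\subsection{Theorem \ref{thm:gen} (2)}

By weak$^*$ compactness we may assume that there are finitely many subsystems. Choose a representation $\pi_i$ of $\Al(\I_i)$ with vectors $\Phi_i,\Psi_i$ representing $\vp_i,\vp_i\Theta$, such that $p_i'=(\Phi_i,\Psi_i)\ge0$ is close to $p(\vp_i)$. Put $s_i=(1-p_i')/2$ and $S=\sum_is_i$. We can make $S$ as close to $\sigma/2$ as we wish, and we assume $S<1$.

In the representation $\hat\pi_i=\pi_i\oplus\pi_i\Theta$, the flip $U_i$ of the two summands implements $\Theta$. The vector $\xi_i=(\Phi_i\oplus\Psi_i)/\sqrt2$ represents $\vp_i$, and $(\xi_i,U_i\xi_i)=p_i'$. So the vectors $\xi_i^\pm=(1\pm U_i)\xi_i/2$ satisfy $\|\xi_i^-\|^2=s_i$. Put $\zeta_i=\xi_i^+/\sqrt{1-s_i}$.

We represent the joint system on the tensor product as in \cite[\S3.1]{AM}. An element $A$ of the $j$-th subsystem acts by $\hat\pi_j(A)$ on the $j$-th factor and, if it is odd, also by $U_i$ on each factor $i<j$. Consider the unit vector
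\[
\Xi=\sqrt{1-S}\,\bigotimes_i\zeta_i+\sum_j\zeta_1\otimes\cdots\otimes\zeta_{j-1}\otimes\xi_j^-\otimes\zeta_{j+1}\otimes\cdots .
\]
Its summands lie in different joint eigenspaces of the $U_i$.

If $A\in\Al(\I_j)$ is even, only the diagonal terms contribute, and
\[
(\Xi,A\Xi)=(1-s_j)(\zeta_j,\hat\pi_j(A)\zeta_j)+(\xi_j^-,\hat\pi_j(A)\xi_j^-)=\vp_j(A).
\]
If $A$ is odd, it connects only the first summand with the summand of index $j$, and
\[
(\Xi,A\Xi)=\theta_j\,\vp_j(A),\qquad \theta_j=\sqrt{\frac{1-S}{1-s_j}}\ge\sqrt{1-S}.
\]

So $\Xi$ gives a joint extension of the states $\vp_j^{(\theta_j)}$. Changing the sign of the generators in $\I_j$ alone is an automorphism of the joint system. Mixing the extension with its transform lowers $\theta_j$ to any smaller non-negative value and leaves the other restrictions unchanged. This proves the claim for $\theta\le\sqrt{1-S}$. Let $S\to\sigma/2$ and use compactness again. \hfill$\square$

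\subsection{Theorem \ref{thm:gen} (3)}

A one-mode state with $\vp(\gamma_1)=1$ has $p(\vp)=0$. Together with even states of the other subsystems it has a product extension, and $\sigma=1$.

For the second claim fix $\sigma\in(0,1]$ and put $s=\sigma/(2n)$. Take $n$ single modes, each in the vector state $\sqrt{1-s}\,|0\rangle+\sqrt s\,|1\rangle$, for which $1-p=2s$. Let $\chi$ be a joint extension of the states $\vp_j^{(\theta)}$.

The operator $a=n^{-1/2}\sum_ja_j$ is a lowering operator with $a^*a\le\sum_ja_j^*a_j$. Hence $\chi(a^*a)\le\sigma/2\le1/2$. Positivity of $\chi$ on the $2\times2$ matrix algebra generated by $a$ gives
\[
\theta^2\,\frac\sigma2\,(1-s)=|\chi(a)|^2\le\chi(a^*a)\bigl(1-\chi(a^*a)\bigr)\le\frac\sigma2\Bigl(1-\frac\sigma2\Bigr).
\]
Thus $\theta^2\le(1-\sigma/2)/(1-s)$, and $s\to0$ as $n\to\infty$. \hfill$\square$

\section{Subsystems with a Common Part}

By Lemma \ref{lem:liu}, only the hardness of the energy problem has to be proved.

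\subsection{Theorem \ref{thm:star} (1)}

Let $\gamma$ be a Majorana operator of $\I_0$. The map
\[
A_++A_-\longmapsto A_++i\gamma A_-
\]
is a unital $*$-homomorphism from the full matrix algebra $\Al(\cup_{i\ge1}\I_i)$ into the even part of $\Al(\cup_{i\ge0}\I_i)$. It preserves spectra and maps $\Al(\I_i)$ into $\Al(\I_0\cup\I_i)_+$. Apply it to the hard instances of Theorem \ref{thm:two} (1). \hfill$\square$

\subsection{Theorem \ref{thm:star} (2)}

Take \eqref{eq:xy} on the triangular lattice and write it as $H_{XY}=\sum_\tau j_\tau P_uP_v$, with $j_\tau\ge0$. Here each term $\tau$ consists of an edge $uv$, with a fixed orientation, and a Pauli matrix $P\in\{X,Y\}$. Each spin occurs in at most 12 terms. Give the terms distinct charges $\omega_\tau=1,2,3,\dots$.

Block $u$ consists of the spin $u$, one qubit with lowering operator $b_{u\tau}$ for each term containing $u$, and one more qubit with lowering operator $d_u$. This makes at most 14 qubits, and unused ones may be added. Put
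\[
q_u=\sum_{\tau\ni u}\omega_\tau b_{u\tau}^*b_{u\tau},\qquad R=\sum_uq_u,\qquad Q=R-\sum_\tau\omega_\tau,\qquad H_0=Q^2 .
\]
With $A_\tau=1+P_u$ and $A'_\tau=1-P_v$, define
\begin{align*}
V&=\sum_\tau\omega_\tau\sqrt{j_\tau/2}\,\bigl[(b_{u\tau}+b_{u\tau}^*)A_\tau+(b_{v\tau}+b_{v\tau}^*)A_\tau'\bigr],\\
D&=\sum_\tau j_\tau\bigl[\tfrac12(A_\tau^2+A_\tau'^2)+1+P_u-P_v\bigr].
\end{align*}

Let $\Pi$ and $G$ be associated with $H_0$ as in Lemma \ref{lem:pert}. Since the charges are positive and distinct, $\Pi V\Pi=0$ and
\[
\Pi VGV\Pi=\sum_\tau j_\tau\bigl[\tfrac12(A_\tau^2+A_\tau'^2)+T_\tau A_\tau A_\tau'\bigr]\Pi,
\qquad T_\tau=b_{u\tau}^*b_{v\tau}+b_{v\tau}^*b_{u\tau}.
\]
Using $A_\tau A'_\tau=1+P_u-P_v-P_uP_v$, we get
\[
\Pi(D-VGV)\Pi=\Bigl[H_{XY}+\sum_\tau j_\tau(1-T_\tau)A_\tau A_\tau'\Bigr]\Pi .
\]
Each summand in the last sum is a product of commuting positive operators. All of them vanish when each pair of qubits $(u\tau,v\tau)$ is in the state $(|01\rangle+|10\rangle)/\sqrt2$, and this state has $Q=0$. Hence $e_\Pi(D-VGV)=e(H_{XY})$.

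By Lemma \ref{lem:pert} (2), the lowest eigenvalue of $t^2H_0+tV+D$ approximates $e(H_{XY})$ to any inverse polynomial accuracy, for a polynomially large $t$. This operator has the form $\kappa R^2+Y$, where $\kappa=t^2$ and $Y$ is a sum of terms on single blocks. It does not involve the $d_u$ or the central qubit.

Let $b_0$ be the lowering operator of the central qubit, and put
\[
\Nn=\tfrac12\Bigl(b_0^*b_0+\sum_ud_u^*d_u\Bigr),\qquad C=b_0\sum_uq_u^{1/2}d_u .
\]
Then $[\Nn,C^*]=C^*$. Also $C^2=0$ because $b_0^2=0$, and $CC^*=R$ on the kernel of $\Nn$. So Lemma \ref{lem:sq} applies. For a polynomially large $t'$, the lowest eigenvalue of $\kappa L_{t'}+Y$ approximates $e(H_{XY})$, and each of its terms acts on the centre and one block. Rounding and rescaling as before completes the proof. \hfill$\square$

\end{document}
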